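# Second-harmonic transmission eigenvalues without a computer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayala, Blanco, Cakoni, Hovsepyan and Vogelius proved, with computer assistance, that the one-dimensional transmission eigenvalue problem of second-harmonic generation has a smooth branch of symmetric solutions for $0\le\omega\le2.03$. We give a short proof by elementary ODE methods, whose only numerical input is $2.03<\pi$. A small extension shows that every frequency is an eigenvalue.

## 1. Introduction

We look for complex-valued solutions $u=(u_1,u_2)$ of

$$
u_1''+\omega^2u_1=-u_2\bar u_1,\qquad u_2''+4\omega^2u_2=-u_1^2\quad\text{on }(0,1),\qquad u_2=u_2'=0\ \text{ at }0,1. \tag{1}
$$

A nontrivial solution describes an incident wave for which no second harmonic leaves a nonlinear slab.

**Previous results.** Cakoni, Hovsepyan, Lassas and Vogelius [2] introduced the problem. They showed that the physical eigenfunctions at small frequencies must have norm at least $c/\omega^2$, and conjectured that such eigenfunctions exist. Ayala, Blanco, Cakoni, Hovsepyan and Vogelius [1, Theorem 1.1] proved this for constant coefficients. They deduced it from their main result [1, Theorem 1.2]:

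> For $\omega\in[0,2.03]$, problem (1) has a solution that depends smoothly on $\omega$, stays away from zero in $H^2\times L^2$, and has even real part and odd imaginary part about $x=\frac12$.

Theirs is the only proof I know of. It expands the solution in Chebyshev series, with $8\times91$ coefficients that are polynomials of degree 50 in $\omega$. It then verifies Newton–Kantorovich bounds for a computed approximate solution and approximate inverse by interval arithmetic.

**What is new.** We prove the following stronger statement by hand, using no result of [1] or [2].

**Theorem.** *For every $\Omega>0$, problem (1) has a family of solutions $u(x;\omega)$, real-analytic on $[0,1]\times[0,\Omega]$, such that*
$$u(1-x;\omega)=\overline{u(x;\omega)},\qquad u_2(\cdot\,;\omega)\not\equiv0\quad\text{for all }\omega\in[0,\Omega].$$
*The family can be chosen with $\min_\omega\max_x|u_2|$ as large as we please.*

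By compactness the $H^2\times L^2$ norm stays away from zero, so $\Omega=2.03$ gives all of [1, Theorem 1.2]. For constant permittivity $q_0>0$ and susceptibilities $\chi_1,\chi_2>0$, the physical fields are
$$E_1=\frac{u_1(\cdot\,;\sqrt{q_0}\,\omega)}{\omega^2\sqrt{\chi_1\chi_2}},\qquad E_2=\frac{u_2(\cdot\,;\sqrt{q_0}\,\omega)}{\omega^2\chi_1},$$
which gives [1, Theorem 1.1]. Sections 2–6 treat $\Omega<\pi$, which suffices for both. Section 7 removes this restriction.

**The idea.** Instead of the particular solution computed in [1], we look for very large ones. In these, $|u_2|$ forms two arches that meet at the centre of the slab. Under an arch $u_1$ oscillates rapidly, and the average of $u_1^2$ bends $u_2$ back towards zero. At $\omega=\pi$ the term $4\omega^2u_2$ would do this alone. For $\omega<\pi$ the oscillation supplies the rest. We start one solution at the wall and one at the centre, and match them at the top of an arch.

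The symmetry ansatz comes from [1]. The other tools are classical: the Liouville–Green transformation [3], averaging, the Perron–Shilnikov device of prescribing a growing mode at the far end of an interval, and the use of holomorphy to obtain a contraction, as in the Earle–Hamilton theorem.

## 2. Coordinates

We leave the length of the interval free and study
$$u_1''+\kappa u_1=-u_2\bar u_1,\qquad u_2''+4\kappa u_2=-u_1^2 \tag{2}$$
in a variable $t$. This system is invariant under the *rotations* $(e^{i\phi}u_1,e^{2i\phi}u_2)$ and the *reflection* $\overline{u(-t)}$. Both preserve its first integrals
$$J=\operatorname{Im}(\bar u_1u_1'+\bar u_2u_2'),\qquad H=|u_1'|^2+\tfrac12|u_2'|^2+\kappa|u_1|^2+2\kappa|u_2|^2+\operatorname{Re}(u_1^2\bar u_2).$$
We need a reflection-invariant solution with
$$u_2(-L)=u_2'(-L)=0,\qquad 4\kappa L^2=\omega^2. \tag{3}$$
Then $4L^2u(L(2x-1))$ solves (1) and has the required symmetry.

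Where $u_2\ne0$, write $u_2=s^2e^{2i\alpha}$ with $s>0$. Introduce the time $d\tau=s\,dt$, denote $d/d\tau$ by a dot, and put
$$y=(s^2)',\qquad Z=e^{-i\alpha}\sqrt s\,u_1,\qquad W=e^{-i\alpha}\frac{d}{d\tau}(\sqrt s\,u_1),\qquad m=J-\operatorname{Im}(\bar ZW).$$
Then $\dot\alpha=m/(2s^5)$, and (2) becomes
$$\dot s=\frac{y}{2s^2},\qquad \dot y=\frac{m^2}{s^7}-4\kappa s-\frac{\operatorname{Re}Z^2}{s^2}, \tag{4}$$
$$\dot Z=W-i\dot\alpha Z,\qquad \dot W=-\bar Z-i\dot\alpha W+\Big(\frac{\dot y}{4s^3}-\frac{5y^2}{16s^6}-\frac{\kappa}{s^2}\Big)Z.$$
Set $Z=X_1+i(X_3+X_4)$ and $W=X_2+i(X_3-X_4)$. The last two equations read
$$\dot X=AX+BX,\qquad AX=(X_2,-X_1,X_3,-X_4), \tag{5}$$
where the matrix $B$ is a polynomial in $1/s,y,X,J,\kappa$. Thus $(X_1,X_2)$ oscillates, $X_3$ grows and $X_4$ decays.

The values $(s,y,X,J)$ determine $(u,u')$ up to rotation. Reflection sends them to $(s,-y,RX,J)$, where $RX=(X_1,-X_2,-X_4,-X_3)$. Finally,
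$$H=\frac{y^2}2+2\kappa s^4+s\Big(\Big|W-\frac{yZ}{4s^3}\Big|^2+\operatorname{Re}Z^2\Big)+\frac{\kappa|Z|^2}{s}+\frac{m^2}{2s^4}. \tag{6}$$

## 3. The shape of an arch

We shall have $Z\approx\varepsilon a\cos\tau$ and $\kappa=\varepsilon^8k$, with $\varepsilon$ small. Lemma 4 will show that, as functions of $\sigma=\varepsilon^6\tau$, the quantities $(\varepsilon^2s,y,\varepsilon^4t)$ are close to the solution $(S,\eta,\ell)$ of the averaged system
$$\frac{dS^3}{d\sigma}=\frac32\eta,\qquad \frac{d\eta}{d\sigma}=-4kS-\frac{a^2}{2S^2},\qquad \frac{d\ell}{d\sigma}=\frac1S,\qquad (S,\eta,\ell)(0)=(0,1,0). \tag{7}$$

**Lemma 1.** *There is an analytic curve $(a_\omega,k_\omega)$, $0\le\omega<\pi$, with $a_\omega>0$ and $k_\omega\ge0$, along which*
$$G(a,k):=\big(\eta(1),\,16k\,\ell(1)^2\big)=(0,\omega^2)$$
*and $DG$ is invertible. Near the curve and for $0\le\sigma\le1$, the functions $S/\sigma^{1/3},\eta,\ell$ are analytic in $(\sigma^{1/3},a,k)$, and $S/\sigma^{1/3}>0$.*

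*Proof.* Let $a>0$ and $k\ge0$. In the variable $d\xi=d\sigma/S^2$ the system is polynomial:
$$S_\xi=\eta/2,\qquad \eta_\xi=-4kS^3-a^2/2,\qquad \ell_\xi=S,\qquad \sigma_\xi=S^2.$$
So $S$ increases until $\eta$ reaches a simple zero, say at $(\sigma,S,\ell)=(\sigma_*,h,\ell_*)$. Up to and slightly beyond that point, $\sigma^{1/3}$ is analytic in $\xi$ with positive derivative, since $\sigma\sim\xi^3/12$ at $0$. This gives the last assertion once $\sigma_*=1$.

The system conserves $\eta^2+4kS^4+2a^2S=1$. Put $\mu=4kh^4\in[0,1)$, so that $2a^2h=1-\mu$, and use $(h,\mu)$ as coordinates in place of $(a,k)$. Substituting $S=hr$ and writing $P=1-r+\mu(r-r^4)$, we get
$$\sigma_*=2h^3\int_0^1\frac{r^2\,dr}{\sqrt P},\qquad 16k\ell_*^2=16\mu\Big(\int_0^1\frac{r\,dr}{\sqrt P}\Big)^2. \tag{8}$$
The second expression depends only on $\mu$. Its derivative is positive: this is clear at $\mu=0$, and for $\mu>0$ it holds because $\partial_\mu(P/\mu)<0$. It runs from $0$ to $16(\pi/4)^2=\pi^2$.

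Choose $\mu$ to make it equal $\omega^2$, and then $h$ to make $\sigma_*=1$. The Jacobian of (8) is triangular and invertible. Where $\sigma_*=1$, the differentials with respect to the parameters satisfy
$$d[\eta(1)]=-\eta_\sigma(1)\,d\sigma_*,\qquad d[\ell(1)]=d\ell_*-\ell_\sigma(1)\,d\sigma_*.$$
Since $\eta_\sigma(1)\ne0$, $DG$ is invertible too. ∎

## 4. The layer at the wall

For real $Q,V$, the pair $(iQ,V)$ solves (2) with $\kappa=0$ when $Q''=VQ$ and $V''=Q^2$.

**Lemma 2.** *There is such a solution on $[0,\infty)$ with $V(0)=V'(0)=0$, $V'(\infty)=1$, $Q>0>Q'$ and $Q+|Q'|=O(e^{-t^{3/2}/2})$.*

*Proof.* Shoot with $Q(0)=1$ and $Q'(0)=-\beta<0$. Consider the set of $\beta$ for which $Q$ vanishes before $Q'$, and the set for which $Q'$ vanishes before $Q$. Both are open, since these zeros are simple. The first contains all large $\beta$, because $Q''\le t^2/2$ as long as $0\le Q\le1$. The second contains all small $\beta$, by continuity from $\beta=0$.

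Hence some $\beta$ lies in neither set. For it $Q>0>Q'$ for all time, $V$ grows at least linearly, and $Q,Q'\to0$. Also
$$Q'(t)^2=\int_t^\infty2VQ|Q'|\ge V(t)Q(t)^2,$$
so $Q\le\exp(-\int_0^t\sqrt V)$. Thus $V'(\infty)=\int_0^\infty Q^2$ is finite, and a scaling $\lambda^2u(\lambda t)$ makes it $1$. The decay follows from $\int_0^t\sqrt V\sim\frac23t^{3/2}$ and $|Q'|=\int_t^\infty VQ$. ∎

This solution has $J=0$ and $H=\frac12$. Linearizing (2) about it in the direction $(p+iq,\,v-iz)$ gives
$$q''=Vq+Qv,\qquad v''=2Qq, \tag{9}$$
$$p''+Vp=Qz,\qquad z''=2Qp. \tag{10}$$
Fix the solution of (9) with $q'(0)=1$ and $q(0)=v(0)=v'(0)=0$. Since the coefficients are nonnegative, $q'\ge1$ and $0\le v'\le Cq$.

The next lemma says that the layer can emit an oscillation.

**Lemma 3.** *System (10) has a solution with $z(0)=z'(0)=0$, with $z,z'$ bounded, and with $\liminf_{t\to\infty}(p'^2+Vp^2)>0$.*

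*Proof.* Start with $p'(0)=1$ and $p(0)=z(0)=z'(0)=0$. The quantity $p'^2+(1+V)p^2+z^2+z'^2$ grows at most exponentially, so $z''=2Qp$ decays faster than any exponential. Subtract a multiple of the solution $(Q,2V)$ of (10) to make $z'(\infty)=0$. The constant $Qp'-Q'p+Vz'-V'z$ equals $Q(0)$ at $0$ and $-z(\infty)$ at infinity. So $z(\infty)\neq0$, and we normalize $z(\infty)=1$.

For $\lambda>0$, let $\varphi_\lambda$ solve $\varphi''+V\varphi=0$ with the same Cauchy data as $Q$ at $t=\lambda$. The functions $D_\pm=Q\pm\varphi_\lambda$ satisfy $D_\pm''=VD_\mp$, and $D_\pm\ge0\ge D_\pm'$ at $\lambda$. Integrating backwards preserves these signs. Since $D_++D_-=2Q$,
$$0\le Q-\varphi_\lambda\le2Q,\qquad |(Q-\varphi_\lambda)'|\le2|Q'|\qquad\text{on }[0,\lambda].$$
Put $\psi=z/(2V)$, so that $\psi'\sim-1/(2t^2)$, and define for $t>0$
$$p_*(t)=-\int_t^\infty\psi'(\lambda)\,\big(Q(t)-\varphi_\lambda(t)\big)\,d\lambda.$$
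Then $p_*''+Vp_*=2VQ\psi=Qz$ and $p_*'^2+Vp_*^2\to0$.

Suppose that $p=p_*$. Let $(t_1,\infty)\subset(0,\infty)$ be the largest half-line on which $\psi'<0$. There $p\ge0$, so $z$ is convex, and hence $z'\le0$ and $z\ge1$. As $z(0)=0$, we have $t_1>0$. But then $2V^2\psi'=Vz'-V'z<0$ at $t_1$, contradicting maximality.

So $\varphi=p-p_*$ is a nonzero solution of $\varphi''+V\varphi=0$. Its energy $\varphi'^2+V\varphi^2$ is positive and nondecreasing, which proves the lemma. ∎

## 5. From the wall and from the centre to the top

Fix $\Omega<\pi$. Take $T$ large, then $N\in2\pi\mathbb N$ large depending on $T$, and put
$$\varepsilon=N^{-1/6},\qquad \kappa=\varepsilon^8k.$$
Our eight unknowns are $\zeta=(k,\theta,a,b,d,\tilde a,\tilde b,\tilde d)$, where tildes refer to the centre. They range over a fixed complex neighbourhood $U$ of the arc
$$\zeta_\omega=(k_\omega,0,a_\omega,0,0,a_\omega,0,0),\qquad 0\le\omega\le\Omega.$$
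By Lemma 1 we can take $U$ so small that $|S|\asymp\sigma^{1/3}$ and $|\arg S|\le\pi/6$.

Complex parameters serve only to give derivative bounds through Cauchy's inequality. All equations are read as real systems and extended holomorphically. For example, $\operatorname{Re}Z^2$ means $X_1^2-(X_3+X_4)^2$.

Estimates are uniform on $U$. Constants are independent of $T$ and $N$, except that those in $O_T$ may depend on $T$. We write $o(1)$ for a quantity whose size satisfies $\lim_{T\to\infty}\limsup_{N\to\infty}=0$.

### The interval $0\le t\le T$

At the wall we perturb the *base solution* $(iQ,V)$. At the centre we perturb the base solution $(0,it)$, for which we set $V=t$ and $\alpha=\pi/4$.

In either case, adding $p+iq$ to $e^{-i\alpha}u_1$ changes $(X_1,X_2)$ at $t=T$ by $\Lambda p$, and $(X_3+X_4,X_3-X_4)$ by $\Lambda q$, where
$$\Lambda f=V^{-1/4}\Big(\sqrt V f,\ f'+\frac{V'f}{4V}\Big)\Big|_{t=T}.$$
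Call $p$ *normalized* if $|\Lambda p|=1$. Call $q$ *normalized* if the entries of $\Lambda q$ are positive with sum $2$.

**Wall.** Multiply the solutions $(p,z)$ and $(q,v)$ of Section 4 by constants so that $p,q$ are normalized. By Lemma 3 the first constant is $O(T^{1/4})$. Also $q(T)\le2$, so $z,z',v,v'$ are $O(T)$ at $T$. Solve (2) with
$$u_2(0)=u_2'(0)=0$$
and with $u_1$ having the Cauchy data of $iQ+\varepsilon(ap+ibq)$ at $0$. Then $J$ and $H-\frac12$ are $O(\varepsilon T)$, and in $C^1[0,T]$
$$u=(iQ,V)+\varepsilon(ap+ibq,\ bv-iaz)+O_T(\varepsilon^2).$$
To first order, the change in $u_2$ affects $X$ at $T$ only through terms with a factor $Q(T)$ or $Q'(T)$. These contribute $\varepsilon\,o(1)$.

**Centre.** The linearized equation $u_1''=-it\bar u_1$ is solved by Airy functions. Recall [3] that $\mathrm{Ai}$ and $\mathrm{Bi}$ solve $f''=tf$. As $t\to+\infty$, $\mathrm{Ai},\mathrm{Ai}'$ decay, and $\mathrm{Bi},\mathrm{Bi}'>0$ grow, faster than any exponential. All four are polynomially bounded as $t\to-\infty$.

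Normalize $p=c_1\mathrm{Ai}(-t)$ and $q=c_2\mathrm{Bi}(t)$. Then $c_1=O(T^{1/4})$, because $p'^2+tp^2$ increases, and $c_2=O(e^{-T})$. Give $u_1$ the Cauchy data at $0$ of
$$\varepsilon e^{i\pi/4}\big(-f(-t)+if(t)\big),\qquad f=-\tilde ac_1\mathrm{Ai}+\tilde bc_2\mathrm{Bi}. \tag{11}$$
This function solves the linearized equation and is reflection-invariant. It differs from $\varepsilon e^{i\pi/4}(\tilde ap+i\tilde bq)$ by terms that contribute $\varepsilon\,o(1)$ to $X$ at $T$.

Set $u_2(0)=\gamma_1$ and $u_2'(0)=i\gamma_2$, so that $(J,H)=(\gamma_1\gamma_2,\frac12\gamma_2^2)+O_T(\varepsilon^2)$. By the implicit function theorem we can choose $(\gamma_1,\gamma_2)=(0,1)+O(\varepsilon T)$ so that **$J$ and $H$ equal those of the wall solution**. For real $\zeta$, the resulting solution of (2) is reflection-invariant.

**Both cases.** We drop the tildes and treat the two solutions together. Let $t=T$ correspond to $\tau=\tau_0$, where $\tau_0$ is chosen within $2\pi$ of $\frac23T^{3/2}$ so that $\Lambda p=(\cos\tau_0,-\sin\tau_0)$. A superscript $0$ denotes the base solution as a function of $\tau$. For $\tau\ge\tau_0$,
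$$(s^0)^3=(\tfrac32+o(1))\tau,\qquad y^0=1+o(1),\qquad |X^0|\le Ce^{-\tau/2}. \tag{12}$$
We have shown that the data at $\tau_0$, which are holomorphic in $\zeta$, satisfy
$$
\begin{gathered}
|s-s^0|+|y-y^0|+|J|\le C\varepsilon T^2,\qquad X=X^0+\varepsilon Y^{\rm in},\\
Y^{\rm in}=(a\cos\tau_0,\,-a\sin\tau_0,\,b,\,O(1))+o(1).
\end{gathered} \tag{13}
$$

### The interval $\tau_0\le\tau\le N$

Here we prescribe the growing component at the far end.

**Lemma 4.** *Equations (4)–(5) have a solution on $[\tau_0,N]$, with $X=X^0+\varepsilon Y$, such that $s,y,Y_1,Y_2,Y_4$ take the values (13) at $\tau_0$ and $Y_3(N)=d$. It is holomorphic in $\zeta$ and real for real $\zeta$. Moreover $Y_3(\tau_0)=o(1)$, and at $\tau=N$, with $t=T+\int_{\tau_0}^N d\tau/s$,*
$$X/\varepsilon=(a,0,d,0)+o(1),\qquad (\varepsilon^2s,\,y,\,\varepsilon^4t)=(S,\eta,\ell)(1)+o(1).$$

*Proof.* The solution of $\dot Y=AY$ with these boundary values is
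$$Y^*=\big(a\cos\tau,\,-a\sin\tau,\,de^{\tau-N},\,O(e^{\tau_0-\tau})\big)+o(1).$$
Let $Y$ be any continuous function with $\rho:=\|Y-Y^*\|_\infty<\delta$, where $\delta$ is a small constant. Insert $X=X^0+\varepsilon Y$ in (4) and solve for $(s,y)$.

*Step 1: averaging.* Put $\sigma=\tau/N$ and $\sigma_0=\tau_0/N$. Let $\Delta(\sigma)$ be the maximum of $|y-\eta|+|\varepsilon^2s/S-1|$ on $[\sigma_0,\sigma]$. By (12) and (13), $\Delta(\sigma_0)=o(1)$.

As long as $\Delta\le\frac14$, we have $|s|\asymp\operatorname{Re}s\asymp\tau^{1/3}$. Since $\frac{d}{d\sigma}(\varepsilon^6s^3-S^3)=\frac32(y-\eta)$ and $|S|^3\asymp\sigma$, we also have
$$\Delta(\sigma)\le C\max_{[\sigma_0,\sigma]}|y-\eta|+o(1).$$
For large $N$ we have $\varepsilon^2e^{\tau_0}\le1$, so
$$\operatorname{Re}Z^2=\varepsilon^2\big(a^2\cos^2\tau+O(\rho+e^{\tau-N})+o(1)\big)+O(e^{-\tau/2}).$$
As $m$ is bounded, subtracting (7) from (4) gives
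$$\frac{d(y-\eta)}{d\sigma}=-\frac{a^2\cos2N\sigma}{2S^2}+\sigma^{-2/3}\big(O(\Delta+\rho+e^{\tau-N})+o(1)\big)+O(N\tau^{-7/3}).$$
By one integration by parts, the first term has integral $O(N^{-1}\sigma_0^{-2/3})=o(1)$. The terms with $e^{\tau-N}$ and $N\tau^{-7/3}$ also have integral $o(1)$. Since $\sigma^{-2/3}$ is integrable, Gronwall's inequality yields
$$\Delta\le C\rho+o(1). \tag{14}$$
Fix $\delta$ with $C\delta<\frac18$. Then $\Delta$ never reaches $\frac14$, so $(s,y)$ exists and (14) holds on all of $[\tau_0,N]$.

*Step 2: comparison with the base.* In the range just found, the right sides of (4) have derivatives $O(\tau^{-2/3})$ in $(s,y,X,J)$, and $\kappa s=O(\varepsilon^6)$. For large $T$, Gronwall's inequality and (13) give the crude bound
$$|s-s^0|+|y-y^0|\le C\varepsilon T^2e^{(\tau-\tau_0)/4}\le C\varepsilon e^{\tau/4}.$$
From the formula for $B$, and since $|\kappa|\le C\tau^{-4/3}$, we get $|B|\le C\tau^{-5/3}$ and $|B-B^0|\le C\varepsilon e^{\tau/4}$. By (12), equation (5) therefore takes the form
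$$\dot Y=AY+E(Y),\qquad E(Y)=BY+\varepsilon^{-1}(B-B^0)X^0=O(\tau^{-5/3}).$$

*Step 3: the fixed point.* Let $\Phi(Y)$ solve $\dot\Phi=A\Phi+E(Y)$ with the prescribed boundary values. We integrate the third component backwards and the others forwards, so all kernels are bounded. Hence
$$\|\Phi(Y)-Y^*\|_\infty\le C\tau_0^{-2/3}\le\delta/4$$
for large $T$. The map $\Phi$ is holomorphic in $(Y,\zeta)$. By Cauchy's inequality it is a contraction, with constant $\frac12$, of the ball $\|Y-Y^*\|_\infty\le\delta/2$. Its fixed point is holomorphic in $\zeta$, is real for real $\zeta$, and has $\rho=o(1)$. The assertions now follow from the formula for $Y^*$ and from (14). ∎

## 6. Matching: proof of the Theorem for $\Omega<\pi$

Apply Lemma 4 to both solutions, and continue the wall solution from $\tau=N$ to $N+\theta$. In the variables $(X/\varepsilon,\varepsilon^2s,y,\varepsilon^4t)$, the vector field there is $(AX/\varepsilon,0,0,0)+o(1)$. So, up to $o(1)$, this continuation only multiplies $X/\varepsilon$ by $e^{\theta A}$.

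Let $(s,y,X,t)$ and $(\tilde s,\tilde y,\tilde X,\tilde t)$ be the two sets of final values. Define the holomorphic map $F:U\to\mathbb C^8$ by
$$F(\zeta)=\Big(Y_3^{\rm in}-Y_3(\tau_0),\ \ \tilde Y_3^{\rm in}-\tilde Y_3(\tilde\tau_0),\ \ \frac{X-R\tilde X}{\varepsilon},\ \ y+\tilde y,\ \ 4\kappa(t+\tilde t)^2\Big).$$
By (13) and Lemma 4, $F=F_\infty+o(1)$, where
$$F_\infty(\zeta)=\Big(b,\ \ \tilde b,\ \ a\cos\theta-\tilde a,\ \ -a\sin\theta,\ \ de^\theta,\ \ \tilde d,\ \ \eta+\tilde\eta,\ \ 4k(\ell+\tilde\ell)^2\Big).$$
Here $\eta,\ell$ are evaluated at $\sigma=1$ with parameters $(a,k)$, and $\tilde\eta,\tilde\ell$ with parameters $(\tilde a,k)$.

Put $e_\omega=(0,\dots,0,\omega^2)$. By Lemma 1, $F_\infty(\zeta_\omega)=e_\omega$. The matrix $DF_\infty(\zeta_\omega)$ is invertible. Indeed, for a vector in its kernel, the first six rows force the $b,\tilde b,\theta,d,\tilde d$ components to vanish and the $a,\tilde a$ components to agree. The last two rows then reduce to $DG$.

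By Cauchy's inequality, $DF=DF_\infty+o(1)$ near the arc. Hence, for $T$ and then $N$ large, the map
$$\zeta\mapsto\zeta-DF_\infty(\zeta_\omega)^{-1}\big(F(\zeta)-e_\omega\big)$$
is a contraction of a small real ball about $\zeta_\omega$, uniformly in $\omega\in[0,\Omega]$. This gives a real solution $\zeta(\omega)=\zeta_\omega+o(1)$ of $F=e_\omega$. It is analytic in $\omega$ by the implicit function theorem.

The first two equations of $F=e_\omega$ say that the solutions of Lemma 4 continue those on $[0,T]$. The next five give $X=R\tilde X$ and $y=-\tilde y$. The last gives $4\kappa L^2=\omega^2$ with $L=t+\tilde t$, and in particular $\kappa\ge0$.

It remains to see that $s=\tilde s$. The states $(s,y,X,J)$ and $(\tilde s,y,X,J)$ have the same energy $H$ by construction. Both $s$ and $\tilde s$ are of order $\varepsilon^{-2}$, and between them (6) gives
$$\partial_sH=8\kappa s^3+|W|^2+\operatorname{Re}Z^2+O(\varepsilon^8)=8\kappa s^3+\varepsilon^2\big(a_\omega^2+o(1)\big)>0.$$
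So $s=\tilde s$.

Thus, up to rotation, the wall solution at time $t$ has the same Cauchy data as the reflection-invariant centre solution at time $-\tilde t$. The centre solution therefore extends to $[-L,L]$ and satisfies (3).

Its Cauchy data at $0$, as well as $\kappa$ and $L$, are analytic in $\omega$. So the resulting solution of (1) is analytic in $(x,\omega)$. It satisfies
$$\max_x|u_2|\ge4L^2s^2\ge c\,\varepsilon^{-12}=cN^2,$$
and $N$ may be arbitrarily large. ∎

This completes the proof of Theorems 1.1 and 1.2 of [1].

## 7. All frequencies

For general $\Omega$, choose an integer $M>\Omega/\pi$ and put $M$ arches on each half of the slab. We use $2M$ pieces with parameters $(a_j,b_j,d_j)$ and common $k,J,H$. Piece $1$ starts at the wall and piece $2M$ at the centre.

For $1\le n<M$ and $\{j,j'\}=\{2n,2n+1\}$, start piece $j$ like the centre solution, but replace (11) by
$$\varepsilon e^{i\pi/4}\big(-f_j(-t)+if_{j'}(t)\big),\qquad f_j=-a_jc_1\mathrm{Ai}+b_{j'}c_2\mathrm{Bi}.$$
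Pieces $j$ and $j'$ are then reflections of each other. Piece $j$ satisfies (13) with $(a_j,b_j)$, so Lemma 4 applies to it.

For $1\le n\le M$, match pieces $2n-1$ and $2n$ by the first seven equations of Section 6, with a phase $\theta_n$. Add the single equation $4\kappa L^2=\omega^2$, where $L=\sum_jt_j$. The limiting system has the solution
$$b_j=d_j=\theta_n=0,\qquad a_j=a_{\omega/M},\qquad k=k_{\omega/M}.$$

A vector in the kernel of its Jacobian has $\delta b_j=\delta d_j=\delta\theta_n=0$ and $\delta a_{2n-1}=\delta a_{2n}$. It therefore satisfies
$$\partial_a\eta(1)\,\delta a_j+\partial_k\eta(1)\,\delta k=0\qquad\text{for every }j.$$
Here $\partial_a\eta(1)\ne0$. Indeed, for fixed $k$ we have $\partial_ah<0$, and by (8)
$$\sigma_*=2h\int_0^1\frac{r^2\,dr}{\sqrt{(1-r)h^{-4}+4k(r-r^4)}}$$
has positive derivative in $h$. So all the $\delta a_j$ are equal, and the invertibility of $DG$ shows that the vector is zero.

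The rest of Section 6 applies unchanged at each of the $M$ matching points. This proves the Theorem for every $\Omega$. ∎

## References

[1] M. Ayala, D. Blanco, F. Cakoni, N. Hovsepyan and M. S. Vogelius, *On the potential lack of response in a model of second-harmonic generation. A computer-assisted proof*, arXiv:2609.23217 (2026).

[2] F. Cakoni, N. Hovsepyan, M. Lassas and M. S. Vogelius, *On the lack of external response of a nonlinear medium in the second-harmonic generation process*, arXiv:2401.00998 (2024).

[3] F. W. J. Olver, *Asymptotics and Special Functions*, Academic Press, 1974, Chapters 6 and 11.
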